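# Condensation of Decay Rates in Random Atomic Clouds: Critical Point and Spectral Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euclidean random matrix with entries $\sin(k|x_i-x_j|)/(k|x_i-x_j|)$, whose eigenvalues are the collective decay rates of $N$ atoms at random positions. We let $N,k\to\infty$ with $N/k^2=b$ fixed. For a Gaussian cloud, simulations have indicated a phase transition in $b$, above which a positive fraction of the eigenvalues condenses at zero. We prove that this transition occurs and that its critical point is
$$b_c=\min_{s>0}\ s/\mathbb P(\chi^2_3\le s)\approx 4.673 .$$
We compute the condensed fraction for every $b$. Below $b_c$ the limiting spectrum has a gap at zero, which closes with an essential singularity whose constant we determine. The existence of the transition, and variational formulas for the critical point and the condensed fraction, hold for clouds of general shape.

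## 1 Introduction

Place $N$ identical atoms at independent random points $x_1,\dots,x_N\in\mathbb R^3$, and let $k$ be the wavenumber of their optical transition. In the scalar model of cooperative emission, the decay rates of a single shared excitation are the eigenvalues of
$$
(S_N)_{ij}=\frac{\sin (k|x_i-x_j|)}{k|x_i-x_j|},\qquad (S_N)_{ii}=1 .
$$
This matrix is positive semidefinite. Eigenvalues near zero belong to subradiant states, which emit slowly. For a large dilute cloud, the relevant parameter is the *cooperativeness* $b=N/k^2$, which is proportional to the optical thickness.

At fixed $b$ the entries are typically of order $N^{-1/2}$, as in the classical ensembles. However, they are functions of only $3N$ random variables, and their dependence affects the spectrum at leading order. Viggiano et al. (2024) studied the Gaussian cloud numerically and reported a phase transition. We formulate their prediction as follows.

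**Conjecture** (condensation). *For standard Gaussian positions there is a value $b_c\in(0,\infty)$ such that the limiting spectrum of $S_N$ is separated from zero when $b<b_c$, while a positive fraction of the eigenvalues tends to zero when $b>b_c$.*

To our knowledge, neither a proof nor a formula for $b_c$ has been given. We provide both, and determine the behavior on each side of the transition.

### 1.1 Overview of Results

We show first that the eigenvalue distribution of $S_N$ has a deterministic limit $\mu_b$. The conjecture concerns its atom $\mu_b(\{0\})$ and its lower edge $\lambda_-(b)=\inf\operatorname{supp}\mu_b$. Both are governed by a geometric quantity: the area $\Lambda(A)$ of the shadow of a set $A$, averaged over all directions of projection.

**Theorem** (informal statement). *If the positions have law $\rho$, then*
$$
\mu_b(\{0\})=\sup_A\Big\{\rho(A)-\frac{\Lambda(A)}{\pi b}\Big\}.
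$$
*The atom is positive exactly when $b>b_c:=\inf_A\Lambda(A)/(\pi\rho(A))$. The lower edge is positive exactly when $b<b_c$.*

For a spherically symmetric cloud it suffices to consider centered balls. In the Gaussian case the critical ball has radius $R_*\approx1.369$, and the atom grows linearly in $b-b_c$. The edge behaves very differently.

**Theorem** (informal statement). *For the Gaussian cloud, as $b\uparrow b_c$,*
$$
\lambda_-(b)=\exp\left(-\frac{\pi+o(1)}{\sqrt{(R_*^2-1)(1-b/b_c)}}\right).
$$

Thus the gap closes faster than every power of $b_c-b$. For comparison, the gap of the Marchenko–Pastur law closes quadratically.

The proofs start from an equation for the diagonal of the ridge resolvent $(S_N+\lambda I)^{-1}$. The diagonal entry of an atom depends on its position, and two positions interact through the line joining them. The atom formula follows from a balance identity between points and lines. The edge asymptotics require a rescaling near the critical sphere and a Liouville theorem for the rescaled equation.

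### 1.2 A First Example

A heuristic count explains the value of $b_c$. Sources inside a ball of radius $R$ radiate appreciably into spherical harmonics of degree at most about $kR$. This gives about $(kR)^2=NR^2/b$ modes. The ball holds about $N\,\mathbb P(|x_1|\le R)$ atoms, so any excess of atoms over modes should produce nearly dark states.

Our results show that the best such count is exact, and that the limiting spectrum has a gap until an excess is about to appear. For the Gaussian cloud, Corollary 3.3 gives the following values.

| $b$ | optimal radius | condensed fraction |
|---|---|---|
| 4.673 | 1.369 | 0 |
| 5.147 | 1.5 | 0.041 |
| 9.261 | 2 | 0.307 |
| 75.21 | 3 | 0.851 |

The critical ball contains about 40% of the atoms. A Marchenko–Pastur law with the same mean and variance as $\mu_b$, namely $1$ and $b/4$, would place the transition at $b=4$.

### 1.3 Related Work

Euclidean random matrices were introduced by Mézard, Parisi and Zee (1999); Goetschy and Skipetrov (2013) survey their uses in physics. Koltchinskii and Giné (2000) and Bordenave (2008) prove limit theorems for a fixed kernel and, in the latter paper, for a fixed density of points. These do not cover the present scaling, in which the number of points per cubic wavelength vanishes and the kernel has long range.

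Akkermans, Gero and Kaiser (2008) studied the photon escape rates of atomic gases numerically. Skipetrov and Goetschy (2011) obtained a Marchenko–Pastur approximation for the sinc matrix from an independence ansatz. Viggiano et al. (2023) investigated the Gaussian cloud at fixed $b$, and Viggiano et al. (2024), the closest earlier work, found the transition. Angelone et al. (2026) study the superradiant part of the spectrum in dense clouds.

Our derivation of the limit law follows the leave-one-out method for sample covariance matrices (Marchenko and Pastur, 1967; Silverstein and Bai, 1995). The resulting equation has the form of the variance-profile equations of Hachem, Loubaton and Najim (2007), with points and lines as the two index sets. Their theorem assumes independent entries, so we give a separate proof. Work related to the atom formula is discussed in Section 3.4.

### 1.4 Basics and Notation

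**Assumption A** (dilute cloud).

1. The points $x_1,x_2,\dots$ are independent, with a Borel density satisfying $\rho(x)\le C(1+|x|)^{-4}$ for all $x$.
2. The wavenumber is $k=\sqrt{N/b}$, where $b>0$ is fixed and $N\to\infty$.

We write $\rho(A)=\int_A\rho$. The letters $C,c$ denote positive constants that may change between occurrences.

Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^2$. We integrate over lines according to
$$
\int F\,d\ell=\int_{\mathbb S^2}\int_{\omega^\perp}F(y+\mathbb R\omega)\,dy\,d\sigma(\omega).
$$
The *X-ray transform* $Xf(\ell)$ is the integral of $f$ along $\ell$. Its adjoint averages over the lines through a point: $X^*F(x)=\int F(x+\mathbb R\omega)\,d\sigma(\omega)$. Fubini's theorem and polar coordinates give
$$
\int f\,X^*F\,dx=\int F\,Xf\,d\ell,\qquad X^*Xf(x)=\frac1{2\pi}\int\frac{f(y)}{|x-y|^2}\,dy. \tag{1}
$$
Under Assumption A, the function $X\rho$ is bounded.

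The *mean shadow* of a Borel set $A$ is
$$
\Lambda(A)=\int \mathbf 1\{X\mathbf 1_A(\ell)>0\}\,d\ell .
$$
For a ball of radius $R$ it equals $\pi R^2$.

## 2 Limiting Distribution of the Decay Rates

For $\lambda>0$, consider the following equation for a function $m_\lambda$ on $\mathbb R^3$:
$$
m_\lambda=\frac1{\lambda+X^*g_\lambda},\qquad g_\lambda=\frac1{1+Xw_\lambda},\qquad w_\lambda=\pi b\,\rho\, m_\lambda . \tag{2}
$$

**Theorem 2.1.** *Under Assumption A, equation (2) has a unique bounded nonnegative Borel solution for each $\lambda>0$. Moreover:*

1. *There are probability measures $\nu_x$ on $[0,\infty)$ such that $m_\lambda(x)=\int(t+\lambda)^{-1}\nu_x(dt)$.*
2. *For each $\lambda>0$, $\ [(S_N+\lambda I)^{-1}]_{11}-m_\lambda(x_1)\to0$ in $L^2$.*
3. *Almost surely, the eigenvalue distribution of $S_N$ converges weakly to $\mu_b=\int\nu_x\,\rho(x)\,dx$.*

*Proof outline.* The matrix $S_N$ is the Gram matrix of the plane waves $\phi_{x_i}(\omega)=e^{ik\omega\cdot x_i}$ in $L^2(\sigma)$. Each diagonal resolvent entry equals $1/(\lambda+q_i)$ for a leave-one-out quadratic form $q_i$ in $\phi_{x_i}$. We replace the random operator in this form by a deterministic one. As $k\to\infty$, that operator acts near $\phi_x$ as multiplication by $g_\lambda(x+\mathbb R\omega)$. The full proof is in Section 4. $\square$

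The quantity $1+q_i/\lambda$ is the normalized leave-one-out prediction risk of ridge regression on these features, with Gaussian random coefficients. Its reciprocal relation to the resolvent appears, in averaged form, in Dobriban and Wager (2018). Here the risk varies across the cloud, and we must keep track of that variation.

## 3 The Condensation Transition

### 3.1 The Condensed Fraction

Define
$$
b_c=\inf_{A:\,\rho(A)>0}\ \frac{\Lambda(A)}{\pi\rho(A)} .
$$
This number is finite, as we see by taking a large ball. It is positive because $\rho(A)=\int X(\rho\mathbf 1_A)\,d\ell\le\Lambda(A)\sup X\rho$.

**Theorem 3.1.** *Under Assumption A,*
$$
\mu_b(\{0\})=\max_A\Big\{\rho(A)-\frac{\Lambda(A)}{\pi b}\Big\}, \tag{3}
$$
*and the maximum is attained by $A_b=\{x:\rho(x)\nu_x(\{0\})>0\}$. In particular, $\mu_b(\{0\})>0$ if and only if $b>b_c$.*

*If $\rho$ is radial and $P(s)=\mathbb P(|x_1|^2\le s)$, then*
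$$
\mu_b(\{0\})=\max_{s\ge0}\Big\{P(s)-\frac sb\Big\},\qquad b_c=\inf_{s>0}\frac{s}{P(s)} . \tag{4}
$$

For example, the uniform distribution on the unit ball has $b_c=1$ and condensed fraction $(1-1/b)_+$.

### 3.2 The Lower Edge

A measure can reach zero without having an atom there. The next result shows that this happens only at $b_c$, so the two signatures of the transition define the same critical point. Put
$$
M(b)=\sup_{\lambda>0}\ \sup_x\ m_\lambda(x).
$$

**Theorem 3.2.** *Under Assumption A, the conditions $b<b_c$, $M(b)<\infty$ and $\lambda_-(b)>0$ are equivalent. For $b<b'<b_c$,*
$$
\frac{1-b/b'}{M(b')}\ \le\ \lambda_-(b)\ \le\ \frac{C}{M(b)}, \tag{5}
$$
*where $C$ depends only on $\rho$.*

The edge must be understood as the edge of the limiting distribution. The smallest eigenvalue of $S_N$ itself tends to zero in probability for every $b$. Indeed, by the birthday bound, with high probability two points lie within distance $N^{-0.6}=o(1/k)$. The corresponding $2\times2$ principal submatrix is then nearly singular.

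### 3.3 The Gaussian Cloud

Let $\rho$ be the standard Gaussian density on $\mathbb R^3$. Then $P$ is the $\chi^2_3$ distribution function, and
$$P'(s)=\sqrt{s/(2\pi)}\,e^{-s/2}.$$
The function $P(s)-sP'(s)$ starts at zero, decreases on $(0,1)$, and then increases to one. It therefore has a unique positive zero $s_*=R_*^2>1$, which is the unique minimizer of $s/P(s)$. Numerically, $s_*\approx1.8735$ and $P(s_*)\approx0.401$.

**Corollary 3.3.** *For the Gaussian cloud, $b_c=1/P'(s_*)\approx4.673$. For $b>b_c$, let $s_b>s_*$ solve $bP'(s_b)=1$. Then*
$$
\mu_b(\{0\})=P(s_b)-s_b/b .
$$
*Up to a null set, $\nu_x(\{0\})>0$ exactly when $|x|^2<s_b$. Furthermore,*
$$
\mu_b(\{0\})\sim P(s_*)\Big(1-\frac{b_c}b\Big)\quad(b\downarrow b_c),\qquad 1-\mu_b(\{0\})\sim\frac{2\log b}{b}\quad(b\to\infty).
$$

In view of part 2 of Theorem 2.1, the condensate is carried by the atoms in a central ball. Its radius is already $R_*$ when the condensate first appears.

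**Theorem 3.4.** *For the Gaussian cloud,*
$$
\lim_{b\uparrow b_c}\ \sqrt{1-b/b_c}\ \log\frac1{\lambda_-(b)}=\frac{\pi}{\sqrt{s_*-1}}\approx3.36 .
$$

The source of this singularity is the function $D(s)=s-bP(s)$, which measures the surplus of modes over atoms in the ball $|x|^2\le s$. Close to the transition, $D$ has a small quadratic minimum. We prove that in this region the solution of (2) at $\lambda=0$ decays in $s$ at the local exponential rate $1/(2D(s))$. Integrating this rate across the minimum gives the stated constant.

### 3.4 Related Work on Mode Counting

Counting the degrees of freedom of a radiated field is classical in antenna theory (Bucci and Franceschetti, 1989), and Gustafsson (2025) expresses the count through the mean shadow area. Such counts suggest the lower bound on the atom in (3). The reverse inequality and the gap require showing that random sources use all the available modes.

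For matrices with independent entries and a finite block variance profile, the behavior at zero is related to matching conditions on the profile (Krüger and Renfrew, 2021). Formula (3) is a continuous analogue of the deficiency formula in Hall's marriage theorem, with points matched to lines.

# Supplement

Section 4 proves the limit law. Section 5 treats the atom and the gap, and Section 6 derives the edge asymptotics for the Gaussian cloud.

## 4 Proofs for the Limiting Distribution

### 4.1 Proof of Theorem 2.1

The functions $\phi_x(\omega)=e^{ik\omega\cdot x}$ are unit vectors in $L^2(\sigma)$, and
$$\phi_x^*\phi_y=\frac{\sin(k|x-y|)}{k|x-y|}.$$
For an integrable function $w\ge0$, define the positive operator
$$
A_w=\frac{k^2}{\pi}\int w(y)\,\phi_y\phi_y^*\,dy .
$$
In particular, $A_{w_\lambda}=N\int m_\lambda(y)\phi_y\phi_y^*\,\rho(y)\,dy$. We use three lemmas, proved in Sections 4.2–4.4.

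**Lemma 4.1.** *Equation (2) has a unique bounded nonnegative Borel solution. It is the uniform limit of the iterates started from zero, and has the representation in part 1 of Theorem 2.1.*

*Suppose in addition that $z>0$ and that a bounded positive Borel function $\tilde m$ satisfies*
$$
X^*\big[(1+\pi bX(\rho\tilde m))^{-1}\big]\ \ge\ z+1/\tilde m . \tag{6}
$$
*Then every $\nu_x$ is supported in $[z,\infty)$.*

**Lemma 4.2.** *There is a constant $K$, independent of $N$, such that for $\|f\|\le1$ and $\delta>0$,*
$$
\int|\phi_y^*f|^2\rho(y)\,dy\le\frac KN,\qquad \rho\{y:|\phi_y^*f|>\delta\}\le\frac{C}{(k\delta^2)^3}.
$$

**Lemma 4.3.** *For each fixed integrable $w\ge0$, the function $x\mapsto\phi_x^*(I+A_w)^{-1}\phi_x$ converges in $L^2(\rho)$ to $X^*[(1+Xw)^{-1}]$.*

**Leave-one-out identities.** Fix $\lambda\ge1$ with $\lambda^3\ge4K$. Let $x_0$ be an additional independent point with law $\rho$. Write $\phi_j=\phi_{x_j}$, $A=A_{w_\lambda}$ and $q=X^*g_\lambda$. Set
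$$
H=\sum_{j=1}^N\phi_j\phi_j^*,\qquad Q=(I+H/\lambda)^{-1},\qquad \bar Q=(I+A)^{-1}.
$$
Let $Q_j$ be defined like $Q$, with the $j$-th term of $H$ omitted, and put
$$
q_j=\phi_j^*Q_j\phi_j,\qquad r_j=\frac1{\lambda+q_j},\qquad V_j=\phi_j^*Q_j\phi_0,\qquad L_j=\phi_0^*\bar Q\phi_j .
$$
All four have modulus at most one. The Sherman–Morrison formula gives
$$
Q=Q_j-r_jQ_j\phi_j\phi_j^*Q_j,\qquad \phi_j^*Q=\lambda r_j\,\phi_j^*Q_j . \tag{7}
$$
Since $\lambda[(S_N+\lambda I)^{-1}]_{jj}=1-\phi_j^*Q\phi_j/\lambda$, the $j$-th diagonal resolvent entry equals $r_j$. Also $\lambda r_j\ge1/2$, so
$$
\sum_j|V_j|^2\le4\,\phi_0^*QHQ\phi_0\le\lambda. \tag{8}
$$

Let $e_N=\|q_1-q(x_1)\|_{L^2}$ and $\Delta=\phi_0^*(\bar Q-Q)\phi_0\in[-1,1]$. The variable $q_1-q(x_1)$ has the same law as
$$
\phi_0^*Q_1\phi_0-q(x_0)=-\Delta+r_1|V_1|^2+\big(\phi_0^*\bar Q\phi_0-q(x_0)\big).
$$
By (8), exchangeability and Lemma 4.3,
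$$
e_N\le\|\Delta\|_{L^2}+o(1). \tag{9}
$$

**Decomposition of $\Delta$.** Let $Y_j=L_jm_\lambda(x_j)V_j$, and let $\mathbb E_j$ denote integration over $x_j$. Then
$$\mathbb E_jY_j=N^{-1}\phi_0^*\bar QAQ_j\phi_0,$$
which has modulus at most $1/N$ because $\|\bar QA\|\le1$. From $\bar Q-Q=\bar Q(H/\lambda-A)Q$ and (7), we get $\Delta=T_1+T_2+T_3$, where
$$
T_1=\sum_jL_j\big(r_j-m_\lambda(x_j)\big)V_j,\qquad T_2=\sum_j(Y_j-\mathbb E_jY_j),\qquad T_3=\frac1N\sum_j\phi_0^*\bar QA(Q_j-Q)\phi_0 .
$$

**The first term.** We have $|r_j-m_\lambda(x_j)|\le\lambda^{-2}|q_j-q(x_j)|$, and neither side depends on $x_0$. Apply Cauchy–Schwarz and (8), and then integrate $|L_j|^2$ over $x_0$ using Lemma 4.2. This gives
$$
\mathbb E|T_1|^2\le K\lambda^{-3}e_N^2\le e_N^2/4 .
$$

**The second term.** By (7), $\Delta-r_j|V_j|^2$ does not depend on $x_j$. It is therefore orthogonal to $Y_j-\mathbb E_jY_j$. For any $\delta>0$, it follows that
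$$
|\mathbb E[\Delta T_2]|\le\mathbb E\sum_j|V_j|^2\Big(|L_j|+\frac1N\Big)\le\lambda\delta+N\,\mathbb P(|L_1|>\delta)+\frac\lambda N .
$$
The middle term is $O(N/k^3)=o(1)$ by Lemma 4.2. Since $\delta$ is arbitrary, $\mathbb E[\Delta T_2]\to0$.

**The third term.** By (7) and (8), $|T_3|\le N^{-1}\sum_jr_j|V_j|\le N^{-1/2}$.

**Conclusion.** These estimates and (9) give $\mathbb E\Delta^2\le\frac12\mathbb E\Delta^2+o(1)$. Hence $e_N\to0$, which proves part 2 for all large $\lambda$. The difference in part 2 is an $L^2$-valued analytic function on $\operatorname{Re}\lambda>0$, bounded by $2/\operatorname{Re}\lambda$. Vitali's theorem extends its convergence to every $\lambda>0$.

Thus the mean of $N^{-1}\operatorname{tr}(S_N+\lambda I)^{-1}$ converges to $\int(t+\lambda)^{-1}\mu_b(dt)$. Moving one point changes $S_N$ by a matrix of rank at most two, and so changes this normalized trace by at most $2/(N\lambda)$. McDiarmid's inequality and the Borel–Cantelli lemma give almost sure convergence for all rational $\lambda>0$. This implies part 3. $\square$

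### 4.2 Proof of Lemma 4.1

Let $\Psi(m)=1/(\lambda+q[m])$, where $q[m]=X^*[(1+\pi bX(\rho m))^{-1}]$. The values of $\Psi(m)$ lie in $[1/(\lambda+1),1/\lambda]$.

If $m\le e^am'$ with $a\ge0$, then $q[m']\le e^aq[m]$. For $0<q\le1$, the derivative of $\log(\lambda+q)$ with respect to $\log q$ is at most $1/(1+\lambda)$. Hence $\Psi$ is a contraction for the metric $\sup|\log m-\log m'|$. This proves existence, uniqueness and convergence of the iterates $m^{(j)}$.

We prove the remaining claims together. Take either $z=0$ and $\tilde m=\infty$, or $z$ and $\tilde m$ as in (6). Let $\Omega=\mathbb C\setminus(-\infty,-z]$. We claim that each $m^{(j)}_\lambda(x)$ has the form $\int(t+\lambda)^{-1}\nu(dt)$, with $\nu$ of mass at most one on $[z,\infty)$, and that $m_\lambda^{(j)}\le\tilde m$ for real $\lambda>-z$.

This is true for $j=0$. Suppose it holds for $j$. For $\lambda\in\Omega$, the values of $X(\rho m^{(j)}_\lambda)$ lie in the convex cone spanned by $1$ and $1/(\lambda+z)$. This cone stays away from $-1$, locally uniformly in $\lambda$. Therefore $q=q[m^{(j)}_\lambda]$ is analytic on $\Omega$. It has the following properties:

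- $\operatorname{Im}q\ge0$ when $\operatorname{Im}\lambda>0$;
- $|q|\le1$ when $\operatorname{Re}\lambda\ge0$;
- $\lambda+q>1/\tilde m$ for real $\lambda>-z$, by monotonicity and (6).

Consequently $m_\lambda^{(j+1)}=1/(\lambda+q)$ is analytic on $\Omega$, is real and at most $\tilde m$ on $(-z,\infty)$, and maps the upper half-plane into the lower one. It is asymptotic to $1/\lambda$ along the imaginary axis. By the Nevanlinna representation theorem, such a function is the transform of a probability measure on $[z,\infty)$. This proves the claim.

A vague limit of these measures gives $\nu_x$. Its mass is one because $\lambda m_\lambda(x)\to1$ as $\lambda\to\infty$. $\square$

### 4.3 Proof of Lemma 4.2

The first inequality is a form of the trace estimate of Agmon and Hörmander (1976), and has a short direct proof. With $\hat w(\xi)=\int w(y)e^{i\xi\cdot y}dy$, the operator $A_w$ has kernel
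$$(k^2/\pi)\,\hat w\big(k(\omega-\omega')\big).$$
For fixed $\omega$, the distance $|\omega-\omega'|$ has density $r/2$ on $[0,2]$ under $\sigma$. For $w(y)=e^{-|y|^2/R^2}$, the Schur test therefore gives $\|A_w\|\le\sqrt\pi R$. Assumption A implies
$$
\rho(y)\le C\sum_{j\ge0}2^{-4j}e^{-|y|^2/4^j}.
$$
Thus $\|A_{\pi b\rho}\|$ is bounded uniformly in $N$, which is the first inequality.

For the second we use the Halász–Montgomery duality argument. Let $E=\{y:|\phi_y^*f|>\delta\}$ and $a=\rho(E)>0$. For a suitable function $u$ of modulus one,
$$
\delta^2a^2\le\Big\|\int_Eu(y)\phi_y\,\rho(y)\,dy\Big\|^2\le\frac ak\,\sup_y\int_E\frac{\rho(y')}{|y-y'|}\,dy' .
$$
Splitting the last integral at $|y-y'|=a^{1/3}$ bounds it by $Ca^{2/3}$. Hence $a^{1/3}\le C/(k\delta^2)$. $\square$

### 4.4 Proof of Lemma 4.3

First let $w$ be smooth and compactly supported. Conjugation by the unitary operator of multiplication by $\phi_x$ replaces $w$ by $w(x+\cdot)$. We may therefore take $x=0$, so that $\phi_x=1$.

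Parametrize $\omega'$ by $r=k|\omega-\omega'|$ and its azimuth $\alpha$ around $\omega$. Then $d\sigma(\omega')=r\,dr\,d\alpha/(4\pi k^2)$. For continuous $f$, dominated convergence gives
$$
A_wf(\omega)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2k}\hat w\big(k(\omega-\omega')\big)f(\omega')\,r\,dr\,d\alpha\ \longrightarrow\ \frac{f(\omega)}{4\pi^2}\int_{\omega^\perp}\hat w .
$$
By Fourier inversion, the limit equals $f(\omega)\,Xw(\mathbb R\omega)$. The convergence is bounded, and the norms $\|A_w\|$ are bounded by the Schur test. Thus $A_w$ converges strongly to multiplication by $Xw(\mathbb R\omega)$. Since these operators are positive, the resolvents $(I+A_w)^{-1}$ also converge strongly. This proves the lemma for smooth $w$.

For two integrable functions $w,w'\ge0$, with resolvents $\bar Q,\bar Q'$, we have
$$
|\phi_x^*(\bar Q-\bar Q')\phi_x|\le\frac{k^2}\pi\int|w-w'|(y)\,|\phi_x^*\bar Q\phi_y|\,|\phi_y^*\bar Q'\phi_x|\,dy .
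$$
By Cauchy–Schwarz and Lemma 4.2, the integral of the right side against $\rho(x)\,dx$ is at most $K\|w-w'\|_1/(\pi b)$. By (1), the two proposed limits differ in $L^1(\rho)$ by at most $\|w-w'\|_1\sup X\rho$. Approximating $w$ by smooth functions proves convergence in $L^1(\rho)$. All the functions being compared take values in $[0,1]$, so convergence in $L^2(\rho)$ follows. $\square$

## 5 Proofs for the Condensation Transition

Equation (2) says that $1-\lambda m_\lambda=m_\lambda X^*g_\lambda$. Multiplying by $\pi b\rho\mathbf 1_A$ and using (1) gives the balance identity
$$
\pi b\int_A(1-\lambda m_\lambda)\,\rho\,dx=\int\frac{X(w_\lambda\mathbf 1_A)}{1+Xw_\lambda}\,d\ell . \tag{10}
$$

### 5.1 Proof of Theorem 3.1

Put $\theta(x)=\nu_x(\{0\})=\lim_{\lambda\downarrow0}\lambda m_\lambda(x)$. The right side of (10) is at most $\Lambda(A)$. Letting $\lambda\downarrow0$, we obtain, for every $A$,
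$$
\mu_b(\{0\})\ge\int_A\theta\rho\ \ge\ \rho(A)-\frac{\Lambda(A)}{\pi b}.
$$

Now take $A=A_b=\{\rho\theta>0\}$. By dominated convergence, both $\lambda Xw_\lambda$ and $\lambda X(w_\lambda\mathbf 1_A)$ converge on every line to $\pi bX(\rho\theta)$. The integrand on the right of (10) therefore tends to one on every line that meets $A$ in positive length. Fatou's lemma gives
$$
\pi b\,\big(\rho(A)-\mu_b(\{0\})\big)\ge\Lambda(A),
$$
which proves (3).

If $\rho$ is radial, uniqueness shows that $m_\lambda$ is radial, and hence so is $A_b$. Let $s$ be the essential supremum of $|x|^2$ on $A_b$, with $s=0$ if $A_b$ is null. Every line at distance less than $\sqrt s$ from the origin meets $A_b$ in positive length. Thus $\Lambda(A_b)=\pi s$, which forces $s<\infty$, while $\rho(A_b)\le P(s)$. The ball $|x|^2\le s$ is therefore also a maximizer, and (4) follows. $\square$

### 5.2 Proof of Theorem 3.2

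**Comparison of the maximum and the mean.** For $\lambda\le1$, let $M_\lambda=\sup m_\lambda$ and $I_\lambda=\int\rho m_\lambda$. Both are at least $1/2$. Jensen's inequality gives
$$m_\lambda\le1/X^*g_\lambda\le1+X^*Xw_\lambda.$$
Splitting the integral in (1) at $|x-y|=(I_\lambda/M_\lambda)^{1/3}$ yields $M_\lambda\le1+CM_\lambda^{2/3}I_\lambda^{1/3}$. Consequently
$$
M_\lambda\le C\,I_\lambda, \tag{11}
$$
uniformly for bounded $b$. Since $I_\lambda\le1/\lambda_-(b)$, we obtain the upper bound in (5). In particular, $\lambda_-(b)>0$ implies $M(b)<\infty$.

**If $M(b)<\infty$, then $b<b_c$.** In this case $Xw_\lambda\le B$ for some $B$ independent of $\lambda$. Letting $\lambda\downarrow0$ in (10) gives $\pi b\rho(A)\le\frac B{1+B}\Lambda(A)$ for every $A$. Hence $b<b_c$.

**If $M(b)=\infty$, then $b\ge b_c$.** Choose a sequence $\lambda\downarrow0$ along which $M_\lambda\to\infty$ and $h_\lambda=m_\lambda/M_\lambda$ converges weak-$*$ in $L^\infty(\mathbb R^3)$ to a function $h$. By (11), $\int\rho h>0$. Let $A=\{\rho h>0\}$.

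Let $f_\lambda$ be either $\rho(h_\lambda-h)$ or $\rho(h_\lambda\mathbf 1_A-h)$. For every $x$, the function $y\mapsto\rho(y)|x-y|^{-2}$ is integrable. So by (1) and weak-$*$ convergence, $X^*Xf_\lambda\to0$ pointwise and boundedly. As $|f_\lambda|\le\rho$, it follows that
$$
\int|Xf_\lambda|^2\,d\ell=\int f_\lambda\,X^*Xf_\lambda\,dx\to0 .
$$
Along a further subsequence, both $X(\rho h_\lambda)$ and $X(\rho h_\lambda\mathbf 1_A)$ therefore converge to $X(\rho h)$ on almost every line. Since $M_\lambda\to\infty$, the integrand on the right of (10) tends to one on almost every line meeting $A$ in positive length. Fatou's lemma gives $\Lambda(A)\le\pi b\rho(A)$, so $b\ge b_c$.

**The lower bound.** Let $b<b'<b_c$, so that $M(b')<\infty$. As $\lambda\downarrow0$, the solutions of (2) at parameter $b'$ increase to a bounded function $m'\ge1$, which solves (2) with $\lambda=0$. For $\tilde m=(b'/b)m'$,
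$$
X^*\big[(1+\pi bX(\rho\tilde m))^{-1}\big]=\frac1{m'}\ \ge\ \frac1{\tilde m}+\frac{1-b/b'}{M(b')} .
$$
Lemma 4.1 now gives the lower bound in (5). In particular, $b<b_c$ implies $\lambda_-(b)>0$. $\square$

### 5.3 Proof of Corollary 3.3

By (4), $b_c=s_*/P(s_*)=1/P'(s_*)$. The density $P'$ is unimodal. For $b>b_c$, the unique maximizer in (4) is therefore the larger root $s_b$ of $bP'(s)=1$. The last paragraph of Section 5.1 then shows that $A_b$ agrees with the ball $|x|^2<s_b$ up to a null set.

The maximum in (4) has derivative $s_b/b^2$ in $b$, which gives the asymptotics as $b\downarrow b_c$. As $b\to\infty$, we have $s_b\sim2\log b$ and $1-P(s_b)\sim2P'(s_b)=2/b$. $\square$

## 6 Proofs for the Gaussian Edge

### 6.1 Proof of Theorem 3.4

Throughout this section $\rho$ is Gaussian and $b_c/2\le b<b_c$. Constants do not depend on $b$. Let $m,w,g$ be the limits of $m_\lambda,w_\lambda,g_\lambda$ as $\lambda\downarrow0$. They are bounded by Theorem 3.2, and solve (2) with $\lambda=0$.

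**The radial equations.** Regard $m$ and $w$ as functions of $s=|x|^2$. Regard $g$ and $T=Xw$ as functions of the squared distance $v$ from a line to the origin. Then $X^*g(s)=\int_0^1g(s(1-u^2))\,du$, and (2) becomes
$$
T(v)=\int_0^\infty\frac{w(v+u)}{\sqrt u}\,du,\qquad g=\frac1{1+T},\qquad w(s)\int_0^s\frac{g(s-u)}{\sqrt u}\,du=bP'(s). \tag{12}
$$
The formulas for $T$ and $X^*g$ show that the iteration in Lemma 4.1 preserves the class of nonincreasing functions of $s$. Thus $m$ and $w$ are nonincreasing, and $g$ is nondecreasing. Since $m\ge1$ and $\rho$ is Gaussian,
$$
w(s+u)\le e^{-u/2}w(s)\quad(u\ge0),\qquad w\ge c\ \text{ on }[0,11]. \tag{13}
$$

Set $D(t)=t-bP(t)$, which is positive for $t>0$. Integrate the last equation of (12) over $[0,t]$, and subtract the result from $t=\int_0^tg(1+T)$. This gives
$$
D(t)=\int_0^tg(v)\Big[1+\int_t^\infty\frac{w(s)}{\sqrt{s-v}}\,ds\Big]dv . \tag{14}
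$$
Both $D(t)$ and $D'(t)$ tend to zero as $(b,t)\to(b_c,s_*)$.

We need three lemmas. The first confines the growth of $M(b)$ to a neighborhood of $s_*$. The second supplies the compactness needed for the third, which identifies the local decay rate.

**Lemma 6.1.** *For every sufficiently small fixed $\delta>0$,*
$$
\log M(b)=\log\frac{w(s_*-\delta)}{w(s_*+\delta)}+O_\delta(1).
$$

**Lemma 6.2.** *For $(b,t)$ sufficiently close to $(b_c,s_*)$, with $\tau=D(t)$,*
$$
\frac{w(t+y\tau)}{w(t)}\le\frac C{(1+y)^2}\quad(y\ge0),\qquad \frac{w(t)}{w(t-y\tau)}\le\frac C{(1+y)^2}\quad(0\le y\le t/\tau), \tag{15}
$$
$$
\frac1{w(t)}\le C\tau^2,\qquad w(t-\tau/4)\le Cw(t). \tag{16}
$$

**Lemma 6.3.** *As $(b,t)\to(b_c,s_*)$ with $b<b_c$, we have $w(t+D(t))/w(t)\to e^{-1/2}$.*

**Deduction of the theorem.** Fix a small $\eta>0$. Choose $\delta$ so that, for $|t-s_*|\le2\delta$ and $b$ near $b_c$,
$$
|D'(t)|\le\eta,\qquad\Big|\log\frac{w(t)}{w(t+D(t))}-\frac12\Big|\le\eta .
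$$
Starting at $s_*-\delta$, take steps $t\mapsto t+D(t)$ until $s_*+\delta$ is passed. Each step contributes $1+O(\eta)$ to $\int dt/D(t)$. Lemma 6.1 therefore gives
$$
\log M(b)=\Big(\frac12+O(\eta)\Big)\int_{s_*-\delta}^{s_*+\delta}\frac{dt}{D(t)}+O_\delta(1).
$$

Put $\varepsilon=1-b/b_c$. We have $D(t)=(t-b_cP(t))+\varepsilon b_cP(t)$, with
$$b_cP(s_*)=s_*,\qquad b_cP'(s_*)=1,\qquad b_cP''(s_*)=-\frac{s_*-1}{2s_*}.$$
If $\delta$ was chosen small enough, then on the interval of integration
$$
D(t)=(1+O(\eta))\Big(\varepsilon s_*+\frac{s_*-1}{4s_*}(t-s_*)^2\Big).
$$
The integral is thus $(2\pi+O(\eta))/\sqrt{(s_*-1)\varepsilon}+O_\delta(1)$. As $\eta$ is arbitrary,
$$
\log M(b)\sim\frac{\pi}{\sqrt{(s_*-1)\varepsilon}} .
$$
Finally, apply (5) with $b'=b+\eta(b_c-b)$. The logarithm of the factor $1-b/b'$ is $o(\varepsilon^{-1/2})$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves the theorem. $\square$

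### 6.2 Proof of Lemma 6.1

Monotonicity gives $T(v)\ge2\sqrt a\,w(v+a)$ for every $a>0$, and hence
$$
g(v)\le\frac1{2\sqrt a\,w(v+a)} . \tag{17}
$$
Let $\tau=D(t)$, so that $0<\tau\le t$. The integrand in (14) is at most $1$, and also at most $g(v)(1+T(t))$. Use the first bound on $[t-\tau/2,t]$. On the rest of the interval, use the second bound and (17) with $a=\tau/4$. We obtain
$$
\frac{\tau^{3/2}}2\le(1+T(t))\int_0^{t-\tau/4}\frac{du}{w(u)} . \tag{18}
$$
For $t\le11$, (13) gives $1+T(t)\le Cw(t)$. Consequently
$$
w\big(t-D(t)/4\big)\le C\,D(t)^{-3/2}\,w(t). \tag{19}
$$

We also need bounds at the two ends of the range.

- By (11), $M(b)\le C\int\rho m\le C\big(P(s_1)M(b)+m(s_1)\big)$ for every $s_1$. For a sufficiently small fixed $s_1\in(0,1)$, this gives $M(b)\le Cw(s_1)$.
- Identity (10), with $A=\mathbb R^3$ and $\lambda=0$, gives $\int_0^\infty(1-g)\,dv=b<5$. Hence $g(10)\ge1/2$, and (17) gives $w(11)\le1$.

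On $[s_1,11]\setminus(s_*-\delta,s_*+\delta)$, we have $D(t)\ge t-b_cP(t)\ge c_\delta>0$. A bounded number of applications of (19) therefore gives
$$
w(s_1)\le C_\delta\,w(s_*-\delta),\qquad w(s_*+\delta)\le C_\delta\,w(11).
$$
Thus $M(b)$ is comparable to $w(s_*-\delta)$, and $w(s_*+\delta)$ is bounded above and below by positive constants. $\square$

### 6.3 Proof of Lemma 6.2

Fix a small $\delta>0$ such that, for $b$ near $b_c$, we have $|D'|\le1/100$ on $J=[s_*-3\delta,s_*+3\delta]$ and $D(s_*)\le\delta/100$.

**A halving estimate.** The integrand in (14) is nonnegative and equals
$$1-g(v)\int_v^tw(s)(s-v)^{-1/2}\,ds.$$
Restricting the integral to $[t-2\tau,t]$, where $\tau=D(t)$, gives $\tau\ge2\tau-4\tau^{3/2}g(t)w(t-2\tau)$. Thus
$$
g(t)\,w(t-2\tau)\ge\frac1{4\sqrt\tau}.
$$
Next apply (14) at $t+a$, keeping only $v\in[t,t+a]$ and $s\in[t+a,t+2a]$. This gives
$$
g(t)\,w(t+2a)\le\sqrt2\,D(t+a)\,a^{-3/2}.
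$$
Take $a=9\tau$. As long as the points involved lie in $J$, we have $D(t+a)\le1.09\,\tau$. Dividing the two inequalities gives $w(t+18\tau)\le\frac12w(t-2\tau)$.

With $t=s+3D(s)$, it follows that
$$w(s+22D(s))\le\tfrac12w(s)\qquad\text{whenever }[s,s+22D(s)]\subset J.$$
For $|s-s_*|\le2\delta$ we have $30D(s)\le\delta$. Applying the last inequality at $s$ and at $s-30D(s)$ yields
$$
w(s+30D(s))\le\tfrac12w(s),\qquad w(s)\le\tfrac12w(s-30D(s)). \tag{20}
$$

**Iteration.** Let $|t-s_*|\le\delta$ and $\tau=D(t)$. Define $y_j$ by $1+y_j/100=1.3^j$. While $y_j\tau\le\delta$,
$$
30\,D(t\pm y_j\tau)\le30\tau(1+y_j/100)=(y_{j+1}-y_j)\tau .
$$
By (20), each step from $y_j$ to $y_{j+1}$ changes $w$ by a factor of at least two, in either direction. Since $1.3^2<2$, this proves (15) for $y\le\delta/\tau$. In particular,
$$w(t+\delta)\le C\tau^2w(t),\qquad w(t)\le C\tau^2w(t-\delta).$$
The first of these bounds, together with (13), extends the first inequality of (15) to all $y\ge0$ and gives $1/w(t)\le C\tau^2$. The second bound, together with monotonicity and $y\le t/\tau$, completes (15).

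Finally, let $|t-s_*|\le\delta/2$. The estimates just proved, applied at $t$ and at $t-\tau/4$, give
$$
1+T(t)\le C\sqrt\tau\,w(t),\qquad\int_0^{t-\tau/4}\frac{du}{w(u)}\le\frac{C\tau}{w(t-\tau/4)} .
$$
Substitution into (18) proves the second inequality of (16). $\square$

### 6.4 Proof of Lemma 6.3

**Rescaling.** Take any sequence $(b_n,t_n)\to(b_c,s_*)$ with $b_n<b_c$. Evaluate $D,w,g$ at parameter $b_n$, and define
$$
\tau_n=D(t_n),\qquad W_n(y)=\frac{w(t_n+y\tau_n)}{w(t_n)},\qquad G_n(y)=\sqrt{\tau_n}\,w(t_n)\,g(t_n+y\tau_n).
$$
Extend $G_n$ by zero to $y<-t_n/\tau_n$. Since $D'\to0$ at $(b_c,s_*)$, we have $D(t_n+y\tau_n)/\tau_n\to1$ locally uniformly in $y$.

By Lemma 6.2, the monotone functions $W_n$ are locally bounded above and away from zero. Helly's selection theorem gives a subsequence converging pointwise to a positive nonincreasing function $W$. It satisfies $W(0)=1$ and, for all $y\in\mathbb R$ and $u\ge0$,
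$$
W(y+u)\le C(1+u)^{-2}W(y),\qquad W(y-1/5)\le CW(y). \tag{21}
$$

By (17), $G_n(y)\le1/(2W_n(y+1))$. Thus (15) supplies integrable majorants for the rescaled versions of (12) and (14). The additive constant $1$ in those equations becomes $1/(\sqrt{\tau_n}\,w(t_n))$, which tends to zero by (16). Also $b_nP'(t_n+y\tau_n)\to1$. By dominated convergence, $G_n$ converges to a function $G$, and for every $y$,
$$
\frac1{G(y)}=\int_0^\infty\frac{W(y+u)}{\sqrt u}\,du,\qquad\frac1{W(y)}=\int_0^\infty\frac{G(y-u)}{\sqrt u}\,du, \tag{22}
$$
$$
\int_0^\infty\!\!\int_0^\infty\frac{G(y-u)\,W(y+u')}{\sqrt{u+u'}}\,du\,du'=1 . \tag{23}
$$

Let $\mathcal W$ be the set of positive nonincreasing functions with $W(0)=1$ that satisfy (21)–(23), with the same constant $C$. It remains to show that $W(1)=e^{-1/2}$ for every $W\in\mathcal W$.

The set $\mathcal W$ is invariant under $W\mapsto W(\cdot+y)/W(y)$. It is sequentially compact for pointwise convergence, again by Helly's theorem and dominated convergence. Its members are continuous by (22), since $G$ is monotone and hence continuous almost everywhere.

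**A maximum principle.** We compare $W$ with its translates, as in the sliding method of Berestycki and Nirenberg (1991). We claim that if
$$f_a(y)=W(y+a)/W(y)$$
attains its supremum or its infimum on $\mathbb R$, then it is constant.

Suppose that $f_a\le f_a(y_0)=\beta$. The first equation of (22) gives $G(y+a)\ge G(y)/\beta$ for all $y$. The second equation, evaluated at $y_0$ and $y_0+a$, forces equality for almost every $y<y_0$. For each such $y$, the first equation then forces $f_a=\beta$ almost everywhere on $(y,\infty)$. By continuity, $f_a\equiv\beta$. For an infimum, reverse the inequalities.

**Identification of the limit.** By compactness, some $W\in\mathcal W$ maximizes $W(1)$. By translation invariance, its ratio $f_1$ attains its supremum at zero, and so is constant. For every $a$, the function $f_a$ is then continuous and $1$-periodic. It attains its supremum, and so is constant too. Hence $W(y)=e^{-\kappa y}$, with $\kappa>0$ by (21).

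Equation (22) gives $G(y)=\sqrt{\kappa/\pi}\,e^{\kappa y}$, and (23) becomes
$$
1=\sqrt{\frac\kappa\pi}\int_0^\infty r^{1/2}e^{-\kappa r}\,dr=\frac1{2\kappa}.
$$
The maximum of $W(1)$ over $\mathcal W$ is therefore $e^{-1/2}$. The same argument applies to the minimum. Every subsequential limit of $W_n(1)$ thus equals $e^{-1/2}$, which proves the lemma. $\square$
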